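\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\ad}{ad}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}\newcommand{\m}{\mathfrak m}
\newcommand{\fj}{\mathfrak j}\newcommand{\fk}{\mathfrak k}
\newcommand{\fu}{\mathfrak u}\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}\newcommand{\gh}{\hat{\mathfrak g}}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}\newcommand{\eps}{\varepsilon}
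\newcommand{\case}[1]{\smallskip\noindent\emph{#1}:}

\begin{document}
\title{Simple groups as exact stabilizers of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\le\GL(V)$ be an absolutely simple, absolutely irreducible algebraic group over any field. We show that, outside an explicit list of cases, some homogeneous polynomial $f$ has scheme-theoretic stabilizer exactly $\mu_{\deg f}\,G$. In each excluded case we determine the smallest stabilizer that occurs in $\PGL(V)$, and it is always smooth. This sharpens a theorem of Garibaldi and Guralnick, which concerns the identity component of the group of points. We also settle their conjecture on octic invariants of $E_8$.
\end{abstract}
\maketitle

\section{Introduction}

Can a linear group be recovered from one of its invariants? A homogeneous polynomial $f$ on a vector space $V$ over a field $k$ defines two group schemes, the stabilizer $O(f)$ of $f$ in $\GL(V)$ and the stabilizer $S(f)$ of the line $kf$ in $\PGL(V)$. Let $G$ be simple and irreducible on $V$. Garibaldi and Guralnick \cite[Th.~15.1]{GG} proved that, with few exceptions, one can choose $f$ so that $G(\bar k)$ is the identity component of $O(f)(\bar k)$. This leaves room for extra components and for infinitesimal symmetries. Both matter when one classifies twisted forms of $f$ by cohomology, as in \cite[\S16]{GG}.

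Our main result, Theorem \ref{MT}, removes both ambiguities over every field. Suppose that $G$ has a nonconstant invariant. Then some $f$ has $S(f)$ \emph{equal, as a group scheme,} to the image of $G$ if and only if $(G,V)$ is in neither Table \ref{big} nor Table \ref{two}. For the pairs in the tables we compute the smallest possible $S(f)$, which is again smooth. Smoothness cannot be asked for in $\GL(V)$, by Example \ref{sharp}. In \S\ref{E8.sec} we prove the smoothness conjecture of \cite[\S5]{GG} for octic invariants of $E_8$ in characteristic 3. In characteristic 2 it fails for one octic and holds for the general one.

Smoothness was known under restrictions. In \cite[Lemma 5.1]{GG} the characteristic is not 2 or 3, and $V$ is tensor indecomposable and absent from Seitz's table of irreducible triples. Waterhouse treated the determinant \cite{Wa87} and other coefficients of the characteristic polynomial \cite{Wa95}. Over $\mathbb C$, Solomon \cite{Sol} studied connected groups with the same invariants. Schwarz \cite{Sch}, extending work of Dixmier and Ra\"{\i}s, found the whole group preserving the invariants for adjoint representations, for $\SL_2$, and for actions that are free outside codimension 2. The list in Table \ref{two} appears to be new even over $\mathbb C$.

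The key step is Proposition \ref{key}, which passes from a Lie algebra normalized by $G$ to an overgroup of $G$. Its predecessor \cite[Prop.~4.1]{GG} rests on theorems of Premet that need characteristic at least 5. We instead deform $\Lie(G)$ inside the given algebra and show that the deformation is a conjugation in $\GL(V)$. We rely throughout on the determination of generic stabilizers in \cite{GL,GG2,GG3,GG4}. Like \cite{GG}, we give no bound on $\deg f$.

\subsection*{Notation and conventions}
Until \S\ref{MT.sec}, $k$ is algebraically closed of characteristic $p\ge0$, and $G$ is a simple, irreducible closed subgroup of $\GL(V)$. In particular $V$ is faithful, so its highest weight $\la$ is not divisible by $p$. We put $\g=\Lie(G)$ and $\g^+=\Lie(\Gm G)$, where $\Gm$ is the group of scalars. We write $\hat G$ for the subgroup scheme of $\GL(V)$ fixing every element of $k[V]^G$, and $\gh$ for its Lie algebra.

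Fix a maximal torus and a Borel subgroup $T\le B$ of $G$. The roots are $\Phi$, the Weyl group is $W$, the highest root is $\theta$, and the Chevalley root vectors are $e_\alpha$. Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in Bourbaki, and subscripts on modules denote weight spaces. In simply laced types all roots count as short. The short root vectors generate a $G$-stable subalgebra $\s$ of $\g$. We call $p$ \emph{special} if the Dynkin diagram has a bond of multiplicity $p$. Lists are up to graph automorphisms, and $D_3=A_3$.

\section{Reminders on orbits and weights}

By Steinberg's tensor product theorems \cite{St}, we can write
\begin{equation}\label{factor}
V=V'\ot V'',
\end{equation}
where $\s$ acts irreducibly on $V'$ and trivially on $V''$. The highest weight of $V'$ is restricted, and it is supported on the short simple roots if $p$ is special. The module $V'$ is tensor indecomposable \cite[1.6]{Seitz}.

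\begin{thm}[Garibaldi--Guralnick]\label{generic}
Let $v\in V$ be generic.
\begin{enumerate}
\item If $\dim V\le\dim G$, then $G_v$ is smooth, except for $G_2$ in dimension $6$.
\item If $\dim V>\dim G$, then $\g_v=0$ unless $(G,\la,p)$ is one of
\[(A_7,\omega_4,2),\ (D_8,\omega_8,2),\ (A_8,\omega_3,3),\ (C_4,\omega_3,3),\ (C_2,\omega_1+\omega_2,5),\]
or $(G,\la)=(A_3,\omega_2+p^e\omega_1)$ with $p^e\ge3$. In these cases $\g_v$ is toral, and in the last case it has dimension $1$.
\end{enumerate}
\end{thm}

Part (1) is in \cite[Th.~1.2]{GG4}. Part (2) is Theorem A of \cite{GG2}, completed in \cite{GG3}.

\begin{lem}\label{tangent}
An $X\in\gl(V)$ lies in $\gh$ if and only if $Xv\in T_v(Gv)$ for generic $v$. In particular $\dim\gh v\le\dim G$. If the generic stabilizer is smooth, then every $g\in\GL(V)$ with $g\g g^{-1}\subseteq\gh$ normalizes $\gh$.
\end{lem}

\begin{proof}
The fraction field of $k[V]^G$ is $k(V)^G$. It is the fixed field of a group of automorphisms, so $k(V)$ is separable over it. Hence the differentials of invariants cut out $T_v(Gv)$ for generic $v$.

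In the smooth case $T_v(Gv)=\g v$. The generic inclusion $g\g g^{-1}v\subseteq\g v$ is an equality by dimension. So $g\gh g^{-1}v=g\g g^{-1}v=\g v$.
\end{proof}

\begin{lem}\label{zero}
If $M\subseteq\gl(V)$ is a $G$-submodule with $M_\nu\subseteq\g$ for all $\nu\ne0$, then $M\subseteq\g^+$. If $\gh\subseteq\g^+$, then $\Gm\hat G$ is smooth with identity component $\Gm G$.
\end{lem}

\begin{proof}
Let $A\in M_0$. The characters $\la,\alpha_1,\alpha_2,\dots$ form a basis of the character group of $\Gm T$. After subtracting an element of $\Lie(\Gm T)$, we may therefore assume that $A$ kills $V_\la$ and commutes with each $e_{-\alpha_i}$. No higher multiple of $-\alpha_i$ is a weight of $M+\g^+$, so $A$ commutes with the corresponding root subgroups. These generate $V$ from $V_\la$, so $A=0$.

For the second claim take $M=\Lie(\Gm\hat G)$. The $G$-module $M/\gh$ is trivial, so $M=\g^+$.
\end{proof}

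For $Y\in\End(V)$, write $\eps(Y)\in k$ for the composite $V_\la\xrightarrow{Y}V\to V_\la$.

\begin{lem}\label{coeff}
If $\g$ acts irreducibly on $V$, then $\eps$ vanishes on no nonzero $\g$-submodule of $\End(V)$.
\end{lem}

\begin{proof}
We have $\eps=v\ot\xi\in V\ot V^*$, with $v$ a highest and $\xi$ a lowest weight vector. Negative root vectors generate $V\ot\xi$ from it, and positive ones then generate $V\ot V^*$.
\end{proof}

Suppose $p>0$, and let $\Sigma\subseteq\mathbb P(\g)$ be the set of lines spanned by an $x$ with $x^p\in\{0,x\}$. The nilpotent cone has dimension $|\Phi|$, and there are finitely many classes of toral elements, so $\dim\Sigma\le|\Phi|$. The next lemma is an infinitesimal form of \cite[Th.~3.1]{Sch}.

\begin{lem}\label{hartogs}
If every $e_\alpha$ has rank at least $\dim\Sigma+2$ on $V$, then $\gh=\g$.
\end{lem}

\begin{proof}
The least rank of a nonzero element of $\g$ is attained on a $B$-stable line. Such a line is a root space or consists of scalars, so the rank bound holds for all nonzero $x\in\g$. A nonzero $\g_v$ contains a line from $\Sigma$, so $Z=\{v\mid\g_v\ne0\}$ has codimension at least 2. For $X\in\gh$, Lemma \ref{tangent} gives a morphism $\phi\colon V\setminus Z\to\g$ with $Xv=\phi(v)v$. It extends to $V$ and is homogeneous of degree 0, so it is constant.
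\end{proof}

\section{Lie algebras normalized by a simple group}

\begin{prop}\label{key}
Suppose that $p>0$, that $V$ is tensor indecomposable, and that $(G,p)\ne(G_2,2)$. Let $\h\not\subseteq\g^+$ be a $G$-stable restricted subalgebra of $\gl(V)$ containing every $e_\alpha$. If $p=2$, assume one of the following:
\begin{enumerate}
\item[(a)] every $g\in\GL(V)$ with $g(\h\cap\g^+)g^{-1}\subseteq\h$ normalizes $\h$;
\item[(b)] $(G,\la)$ is $(A_7,\omega_4)$, $(D_8,\omega_8)$ or $(E_8,\omega_8)$.
\end{enumerate}
Then there are a simple group $K$ with $G<K\le\SL(V)$ and a $K$-stable subalgebra $\fj$, generated by the short root vectors of $K$ or by all its root vectors, such that
\begin{equation}\label{j}
\s\subseteq\fj\subseteq\h\quad\text{and}\quad\fj\not\subseteq\g^+.
\end{equation}
\end{prop}

The proof occupies this section. It suffices to find a subalgebra $\m$ with $\s\subseteq\m\subseteq\h$ and a smooth connected group $N\ge G$ normalizing $\m$, such that $\m\cap\Lie(N)$ contains a vector of nonzero weight outside $\g$. Indeed, $N$ is then reductive, and $K=[N,N]$ is simple because $V$ is tensor indecomposable. Choose a maximal torus of $K$ containing $T$, and let $\fj$ be generated by the root vectors of $K$ that lie in $\m$. These include the short ones, since a $K$-submodule containing a long root vector contains a short one. Every vector of nonzero $T$-weight in $\m\cap\Lie(N)$ lies in $\fj$, which gives \eqref{j}.

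\subsection*{Some nonzero weight of $\h$ is not a root}
A nonzero element of the root lattice that is not a root is at least as long as $\theta$. So we can choose a dominant non-root $\nu$ of maximal length among the weights of $\h$. Fix $0\ne X\in\h_\nu$, which spans a $B$-stable line, and put $D=\ad X$. If $|\mu|\le|\nu|$ and $\mu\ne-\nu$, then $|2\nu+\mu|>|\nu|$. Hence
\begin{equation}\label{D2}
D^2\g^+=0,\qquad D^2\h\subseteq\h_\nu,\qquad[D\g^+,\h_\nu]=0.
\end{equation}
When $p=2$ we also have $X^2\in\h_{2\nu}=0$. For $p\ge5$ it is classical that $D$ can be exponentiated. The next three lemmas work for all $p$.

\begin{lem}\label{abelian}
The map $c(a,b)=[Da,Db]$ vanishes on $\g^+\times\g^+$.
\end{lem}

\begin{proof}
For $p$ odd, use $2c(a,b)=D^2[a,b]-[D^2a,b]-[a,D^2b]$.

Let $p=2$. Conjugating $[a,b]$ by $1+tX$ and comparing coefficients of $t^2$ shows that $c$ is the coboundary of $a\mapsto XaX$. So $c$ is a 2-cocycle, and it is zero if $\End(V)$ has no weight in $2\nu+(\Phi\cup\{0\})$. This disposes of types $A_1$, $A_2$ and $B_\ell$. For $A_1$ there is no $\nu$. For $A_2$, with roots of norm 2, we have $|\nu|^2\ge6$, while the weights of $\End(V)$ have norm at most 8. For $B_\ell$, $V$ is the spin module, the weights of $\End(V)$ lie in $\{0,\pm1\}^\ell$, and $\nu$ has at least three nonzero coordinates.

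In the other types the short roots form an irreducible system of rank at least 3. Give them norm 2, so that $|\nu|^2\ge4$. Let $a\in\g^+$ and $b\in\s$ have weights $-\alpha$ and $-\beta$, and suppose $c(a,b)\ne0$. Note that $\beta$ is a short root or zero.

We claim that $\sigma:=\alpha+\beta$ equals $\nu$. If not, then $|2\nu-\sigma|\le|\nu|$ and the parallelogram law give
\[|\sigma|^2\ge|\nu|^2+2|\nu-\sigma|^2\ge|\nu|^2+4\ge8.\]
As $c$ is alternating, $\alpha\neq\beta$. So $\alpha$ is long, $(\alpha,\beta)=2$, $|\sigma|^2=10$ and $|\nu|^2\le6$. The quadratic map $Q(y)=(Dy)^2$ takes values in $\h$ and has polar form $c$. It kills $e_{-\theta}$, because $|2\nu-2\theta|^2\ge8$. Its zero set is a closed $B$-stable cone, so it contains every conjugate of $e_{-\theta}$. In particular it contains $e_{-\alpha}+te_{-\beta}+t^2e_{\alpha-2\beta}$ for all $t$. The coefficient of $t$ gives $c(a,b)=0$, and the claim follows.

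Now apply the cocycle identity to $a,b,e_{-\gamma}$, where $\gamma\ne\alpha,\beta$ is a short root. By the claim all terms but one vanish, leaving $[e_{-\gamma},c(a,b)]=0$. These $e_{-\gamma}$ generate $\s$, since each short root is a sum of two short roots in at least two disjoint ways. So $c(a,b)$ is a scalar of weight $\nu$, which is impossible. Thus $c(\g^+,\s)=0$.

As $\s$ is an ideal, the cocycle identity now shows that all values of $c$ commute with $\s$. They vanish because $2\nu$ is not a sum of two weights of $\g^+$.
\end{proof}

\begin{lem}\label{conj}
There is a family $\tau_t=1+tD+\sum_{j\ge2}t^jD_j$ of inner automorphisms of $\End(V)$, with $D_j$ of weight $j\nu$, such that $\tau_t(a)=a+tDa$ for $a\in\g^+$.
\end{lem}

\begin{proof}
By Lemma \ref{abelian}, $\phi_t(a)=a+tDa$ defines a representation $V^{(t)}$ of $\g^+$. It is irreducible for $t=0$, hence for almost all $t$. So the $p$-semilinear map $z_t(a)=\phi_t(a)^p-\phi_t(a^p)$ takes scalar values. Since $\frac{d}{dt}\phi_t=D\phi_t$, we get $\frac d{dt}z_t=Dz_t=0$, and so $z_t(a)=t^p(Da)^p$. If $a$ has weight $\mu$, this scalar has weight $p(\nu+\mu)\ne0$. Thus $z_t=0$, and every $V^{(t)}$ is restricted.

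There are finitely many simple restricted modules, so one of them, $L$, is isomorphic to $V^{(t)}$ for infinitely many $t$. The condition $\mathrm{Hom}(L,V^{(t)})\ne0$ is closed, so $V^{(t)}\cong L\cong V$ for all $t$. This gives $\tau_t$. Its shape follows from $\tau_t(a_1\cdots a_m)=\prod(a_i+tDa_i)$, because $\g^+$ generates $\End(V)$.
\end{proof}

\begin{lem}\label{normalize}
$X$ lies in the Lie algebra of a smooth connected group normalizing $\h$.
\end{lem}

\begin{proof}
Let $p$ be odd, and put $\psi_t=1+tD+\frac12t^2D^2$ on $\h$. By \eqref{D2}, $\psi_t[a,b]=[\tau_ta,\psi_tb]$ for $a\in\g^+$ and $b\in\h$. So $\tau_t^{-1}\psi_t=1+\sum_{j\ge2}t^j\delta_j$, where each $\delta_j\colon\h\to\End(V)$ is $\g$-linear of weight $j\nu$. Zero is not a weight of $\delta_j(\h)$, so $\delta_j=0$ by Lemma \ref{coeff}. Thus $\tau_t(\h)=\h$. If $p=2$ and (a) holds, the same conclusion is immediate from Lemma \ref{conj}.

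Assume (b). The nonzero weights of $V$ have multiplicity 1 and form an orbit $\Omega=-\Omega$ of vectors of norm 2. Moreover $W$ is transitive on ordered orthogonal pairs in $\Omega$. We have $|\nu|^2\in\{4,6,8\}$. It suffices to prove $X\h X\subseteq kX$, for then $1+tX$ normalizes $\h$.

If $|\nu|^2=8$, then $X$ has rank 1 and we are done.

If $|\nu|^2=6$, then $\nu=\mu+\mu'$ for a unique pair in $\Omega$, and $\alpha=\mu-\mu'$ is a root orthogonal to $\nu$. Since $\h$ has no weights of norm 8, we have $X\h X=X\h_{-\nu}X$, and $e_\alpha$ commutes with $\h_{\pm\nu}$. The centralizer of $e_\alpha$ in the plane $\End(V)_\nu$ is a line, so it is $kX$ and contains $X\h X$.

Suppose $|\nu|^2=4$. Choose $\mu,\mu',\kappa\in\Omega$ with $(\mu,\mu')=1$ and $\kappa$ orthogonal to both. By transitivity, $\h$ contains weight vectors $Y,Y'$ with $YV_{-\mu}=V_\kappa$ and $Y'V_\kappa=V_{\mu'}$. Also $Y'V_{-\mu}=0$, as $\mu'-\kappa-\mu$ has norm 4. So $[Y',Y]$ is nonzero and its weight has norm 6, a contradiction.
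\end{proof}

Taking $\m=\h$ proves Proposition \ref{key} in this case.

\subsection*{Every nonzero weight of $\h$ is a root}
By Lemma \ref{zero}, some root space of $\h$ has dimension at least 2. We claim that the short ones do. Otherwise there is a nonzero $X\in\h_\theta$ with $[X,e_{-\delta}]=0$ for one short root $\delta$ such that $\theta-\delta\in\Phi$. The root subgroups orthogonal to $\theta$ fix $X$, and their Weyl group is transitive on such $\delta$. So $X$ centralizes $\s$ and is a scalar, which is impossible.

Suppose $G$ has type $B_\ell$ and $p=2$, so that $V$ is the spin module. A short root space of $\h$ consists of maps between two copies of the sum of the half-spin modules for $D_{\ell-1}$, commuting with that group. Such maps form a plane. Hence $\h$ has the same short root spaces as the image of $\mathfrak{spin}_{2\ell+2}$, and these generate that image. We take $K$ of type $D_{\ell+1}$. From now on we exclude this case. Then
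\begin{equation}\label{cyclic}
\h_\delta=[e_\delta,\h_0]\quad\text{for every short root }\delta.
\end{equation}
For $p$ odd this holds because $(\ad e_\delta)^2\colon\h_{-\delta}\to\h_\delta$ is bijective. For $p=2$, write $\delta=\gamma+\gamma'$ with $\gamma,\gamma'$ short. Then $\h_\delta=[e_{\gamma'},[e_\delta,\h_{-\gamma'}]]$, and $e_{\gamma'}$ commutes with $e_\delta$.

\begin{lem}\label{toral}
$\h_0$ consists of commuting semisimple matrices.
\end{lem}

\begin{proof}
Let $\fu$ be the set of elements of $\h_0$ that kill every line $V_{w\la}$ with $w\in W$. It contains all commutators and nilpotent elements of the restricted algebra $\h_0$, so it suffices to prove $\fu=0$. By Lemma \ref{coeff} it is enough to show that $M=\fu+\sum_\gamma e_\gamma\fu$ is a $\g$-submodule, where $e_\gamma$ acts by $\ad$.

Let $u\in\fu$. The reflection in $\gamma$ sends $u$ to $u-e_{-\gamma}e_\gamma u$, so $e_{-\gamma}e_\gamma u\in\fu$. It remains to show $e_\delta e_\gamma u\in M$ when $\gamma+\delta\in\Phi$. This condition is symmetric in $\gamma$ and $\delta$. We have $[e_{\gamma+\delta},e_{-\gamma}]=ne_\delta$ for an integer $n$, so
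\[ne_\delta e_\gamma u=e_{\gamma+\delta}e_{-\gamma}e_\gamma u-e_{-\gamma}e_{\gamma+\delta}e_\gamma u.\]
If $2\gamma+\delta\notin\Phi$, then $n=\pm1$ and the last term is zero, as required. By symmetry, only the case where $2\gamma+\delta$ and $\gamma+2\delta$ are both roots remains. Then $G$ has type $G_2$, so $p\ne2$ and $n=\pm2$, and the last term lies in $M$ by the cases already treated.
\end{proof}

Fix a short simple root $\alpha$. By \eqref{cyclic}, $e_\alpha$ has nonzero components in at least two eigenspaces of $\h_0$. Let $\chi$ be one of the eigenvalues that occur. Grade $L=\h_0+\sum_i(\h_{\alpha_i}+\h_{-\alpha_i})$ as follows: the $\chi$-eigenspace in $\h_\alpha$ has degree 1, the $(-\chi)$-eigenspace in $\h_{-\alpha}$ has degree $-1$, and all other eigenspaces in all summands have degree 0. Brackets with $\h_0$ and brackets $[\h_{\alpha_i},\h_{-\alpha_j}]$ respect this grading, because $\h_0$ is abelian. By moving raising operators to the right, we see that $\eps(w)=0$ for each word $w$ of nonzero degree in homogeneous elements of $L$.

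Since $(G,p)\ne(G_2,2)$, induction on height shows that the Lie algebra $\h'$ generated by $L$ contains $\s$. So the words span $\End(V)$. Let $V(d)$ be spanned by the $wV_\la$ with $w$ of degree $d$. The functionals $V\xrightarrow{w}V\to V_\la$ span $V^*$, and each vanishes on all but one $V(d)$. Hence $V=\bigoplus V(d)$.

Let $g_t$ act on $V(d)$ by $t^d$. It commutes with $T$ and normalizes $L$. By \eqref{cyclic} it therefore normalizes $\h'_\delta=\h_\delta$ for every short root $\delta$, and so also the subalgebra $\m$ that these spaces generate.

The algebra $\m$ is $G$-stable. Indeed, the root subgroup for $\gamma$ sends $Y\in\h_\delta$ to a sum of terms of weights $\delta+j\gamma$. If such a weight is zero or a long root, then $\gamma$ is short, and either $j=1$, or $j=2$ and $G$ has type $G_2$. The term is then a multiple of $(\ad e_\gamma)^jY\in\m$.

Take $N$ to be generated by $G$ and the $g_t$. For $t\ne1$, the vector $g_te_\alpha g_t^{-1}$ lies in $\m\cap\Lie(N)$ and not in $\g$. This completes the proof of Proposition \ref{key}.\qed

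\section{Octic invariants of $E_8$}\label{E8.sec}

Let $G$ have type $E_8$ and $V=\g$. Write $q$ for the invariant quadratic form and $b$ for its polar form. After \cite[Th.~5.4]{GG} it is conjectured that, for an invariant octic $f\notin kq^4$, the group $S(f)$ is smooth in every characteristic and $O(f)$ is smooth when $p=3$.

\begin{thm}
Let $p>0$, and let $f\in k[V]^G\setminus k[q]$ be homogeneous. If $df\wedge dq\ne0$, then $S(f)=G$. Otherwise $S(f)$ is not smooth. For octic $f$:
\begin{enumerate}
\item If $p\ne2$, then $S(f)=G$ and $O(f)=\mu_8\times G$, and both are smooth.
\item If $p=2$, then $S(f)=G$ for general $f$, but not for every $f$.
\end{enumerate}
\end{thm}

\begin{proof}
By \cite[Lemma 5.3]{GG}, the connected groups $K$ with $G<K\le\SL(V)$ are among $\SO(V)$, $\Sp(V)$ and $\SL(V)$. In particular $S(f)(k)=G(k)$. Put $\h=\{X\mid Xf\in kf\}$. If $\h\ne\g^+$, then Proposition \ref{key} provides an algebra $\fj$. It kills $f$, being generated by nilpotent elements of $\h$. For generic $v$ we have $\fj v\supseteq\ker dq_v$, so $df\wedge dq=0$. Conversely, if $df\wedge dq=0$, then $\so(V)$ kills $f$, so $S(f)$ is not smooth.

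For (1), a polynomial killed by $\so(V)$ has the form $\sum_{i<p}u_i^pq^i$ \cite[Lemma 2.4]{GG}. In degree 8 it is a multiple of $q^4$, or $p=3$ and it is $u^3q$ with $u$ quadratic. If $u^3q$ is $G$-invariant, then $u\in kq$.

For (2), $f_3(x)=b(x,x^{[2]})$ and $f_5(x)=b(x,x^{[4]})$ are invariants of degrees 3 and 5. On $\Lie(T)$, the map $x\mapsto x^{[2]}$ squares the coordinates in a basis of coroots. So there $dq$, $df_3$, $df_5$ are $b(x,-)$, $b(x^{[2]},-)$, $b(x^{[4]},-)$, which are generically independent. Thus $f_3f_5$ satisfies the open condition $df\wedge dq\ne0$. On the other hand $qf_3^2$ does not, and it is not a multiple of $q^4$.
\end{proof}

\section{Tensor indecomposable representations}

By \cite[Prop.~12.1]{GG}, $k[V]^G=k$ exactly when $G$ is $\SL(V)$ or $\Sp(V)$, or $(G,V)$ is $(\SL_n,\wedge^2k^n)$ with $n$ odd, or $(G,\dim V)$ is $(D_5,16)$ or $(G_2,6)$. By the same result, $k[V]^G$ is generated by a quadratic form exactly when $G=\SO(V)$, or $(G,V)$ is in row 6 of Table \ref{big} with $n=2$, or $(G,\dim V,p)$ is one of
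\begin{equation}\label{quad}
\begin{gathered}
(A_2,7,3),\ (A_5,20,2),\ (B_3,8,\text{any}),\ (B_4,16,\text{any}),\ (B_5,32,2),\\
(C_3,13,3),\ (D_6,32,2),\ (E_7,56,2),\ (F_4,25,3),\ (G_2,7,{\ne2}).
\end{gathered}
\end{equation}

\begin{table}[ht]
\small
\begin{tabular}{cccccc}
&$G$&$V$&$p$&$H$&components\\\hline
1&\multicolumn{3}{c}{as in \eqref{quad}}&$\SO(V)$&$\gcd(2,\dim V)$\\
2&$B_5$&spin&$\ne2$&$D_6$&1\\
3&$D_\ell$, $\ell=3$ or $\ell\ge5$&$L(\theta)$&2&$C_\ell$&1\\
4&$G_2$&$L(\theta)$&2&$C_3$&1\\
5&$D_4$ or $C_4$&$L(\omega_2)$&2&$F_4$&1\\
6&$A_{n-1}$&$k^n\ot(k^n\text{ or }k^{n*})^{[p^e]}$, $e\ge1$&$>0$&$\SL_n\ot\SL_n$&2
\end{tabular}
\medskip
\caption{Groups $G<H$ with the same invariants. The last column refers to Theorem \ref{MT}.}\label{big}
\end{table}

In each row of Table \ref{big}, the generic orbits of $G$ and $H$ have the same dimension \cite[Tables 1.1--1.3]{GL}, so the two groups have the same invariants. Connected groups with the same invariants were classified in \cite[Th.~13.1]{GG} and again in \cite{GG4}, and we claim no novelty for this list. Row 4, where both orbits have dimension 12, is missing from \cite{GG}, so we repeat the comparison below.

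\begin{prop}\label{classify}
Let $V$ be tensor indecomposable, and let $K$ and $\fj$ be as in the conclusion of Proposition \ref{key}, with $\fj\subseteq\gh$. Then one of the following holds.
\begin{enumerate}
\item $K$ is $\SL(V)$, $\Sp(V)$ or $\SO(V)$, and either $k[V]^G=k$ or $(G,V)$ is in \eqref{quad}.
\item $(G,\dim V)$ is $(A_2,7)$ or $(B_5,32)$, or $(G,V)$ is in rows 3--5 of Table \ref{big}.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\fk=\Lie(K)$ and let $v$ be generic, so that $(\fj+\g)v\subseteq T_v(Gv)$.

\case{$\dim V>\dim K$}
Since $\dim(\fj+\g)>\dim G$, we have $\fk_v\ne0$. So $K$ is one of the first five groups in Theorem \ref{generic}(2). Then $\fj$ contains all root vectors and $\fk_v$ is toral, so $\dim G$ is at least the number of roots of $K$: $56$, $112$, $72$, $32$ or $8$. But a proper simple subgroup has dimension at most $48$, $105$, $63$, $21$ or $3$ respectively.

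\case{$K$ is $\SL(V)$, $\Sp(V)$ or $\SO(V)$}
Suppose $k[V]^G\ne k$. Then $\fj v\ne V$, so $K$ preserves a nondegenerate bilinear form $b$ and $\fj v=v^\perp$. Hence $k[V]^G=k[f]$ with $f$ irreducible, and $df_v=u(v)\,b(v,-)$ for a nonzero invariant $u$ of degree $\deg f-2$. So $f$ is quadratic. Finally $G\ne\SO(V)$, because $\fj\subseteq\gh=\so(V)$ and $\fj\not\subseteq\g^+$.

\case{Remaining cases}
By \cite[Tables 1.2, 1.3]{GL}, $V$ is one of these $K$-modules:
\begin{itemize}
\item $L(\theta)$, with $p$ not special;
\item $\mathrm S^2k^n$ ($n\ge3$, $p\ne2$), $\wedge^2k^n$ ($n\ge5$) or $\wedge^3k^n$ ($6\le n\le8$) for $A_{n-1}$;
\item $L(\omega_2)$ for $C_\ell$ ($\ell\ge3$), or $L(\omega_3)$ for $C_3$ ($p\ne2$);
\item a spin module for $B_3,\dots,B_6$, or a half-spin module for $D_5,D_6,D_7$;
\item a minimal module for $G_2$, $F_4$, $E_6$ or $E_7$.
\end{itemize}
In the first case $K$ has no proper connected irreducible subgroup \cite[\S3]{GG4}. The case $(G_2,6)$ does not occur either, since $A_1$ and $A_2$ have no restricted irreducible module of dimension 6 when $p=2$. So $K_v$ is smooth.

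We claim that $\fj v=\fk v$. We have $\fj=\fk$ unless $p$ is special for $K$ or the simply connected cover of $K$ is inseparable. This leaves three situations.
\begin{itemize}
\item For $(C_\ell,\omega_2)$, $F_4$ and $G_2$, a conjugate of $K_v$ contains a maximal torus and all long root subgroups. So $\fk=\fj+\fk_v$.
\item For $B_\ell$ with $p=2$, either $\fj=\fk$ or $\fj$ is solvable. In the latter case $\s$ is solvable, so $G$ has type $B$ and $V$ is its spin module. This forces $G=K$.
\item For $\wedge^2k^{2n}$, for $\wedge^3k^6$ and for $D_6$, the space $\fk v$ is a hyperplane. So is $\fj v$, as one sees at a nondegenerate bivector in the first case, and at the sum of a highest and a lowest weight vector in the other two.
\end{itemize}

Thus $\dim G\ge\dim Gv=\dim Kv$. For $\mathrm S^2k^n$ and $\wedge^2k^n$ this gives $\dim G\ge\binom n2-1$. The only irreducible possibilities are then the adjoint modules of $\Sp_n$ and $\SO_n$, whose generic orbits have codimension at least 2. For $(C_\ell,\omega_2)$ it gives $\dim G\ge2\ell^2-2\ell$, so $p=2$ and $G$ is $D_\ell$ or $G_2$. In the remaining cases, the irreducible subgroups in \cite[Table 1]{Seitz} with $\dim G\ge\dim Kv$ are
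\[B_{\ell-1}<D_\ell,\qquad C_4<E_6,\qquad D_4,C_4<F_4\ (p=2),\qquad A_2<G_2\ (p=3).\]
For $B_4<D_5$, $B_6<D_7$ and $C_4<E_6$, the generic orbits have codimensions $(1,0)$, $(2,1)$ and $(3,1)$, so these do not occur. What is left is (2).
\end{proof}

\begin{cor}\label{indec}
If $V$ is tensor indecomposable, $k[V]^G\ne k$, and $(G,V)$ is not in Table \ref{big}, then $\gh\subseteq\g^+$.
\end{cor}

\begin{proof}
If $(G,p)=(G_2,2)$, then $V$ is the Steinberg module. Root vectors have rank 32 on it, and Lemma \ref{hartogs} applies. Otherwise suppose $\gh\not\subseteq\g^+$. If $p=0$, take $K=\hat G^\circ$ and $\fj=\gh$. If $p>0$, apply Proposition \ref{key} to $\gh$; for $p=2$, hypothesis (a) or (b) holds by Theorem \ref{generic} and Lemma \ref{tangent}. Either way we contradict Proposition \ref{classify}.
\end{proof}

\section{Tensor decomposable representations}

\begin{prop}\label{dec}
If $V$ is tensor decomposable and $(G,V)$ is not in row 6 of Table \ref{big}, then $\gh\subseteq\g^+$.
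\end{prop}

\begin{proof}
Here $p>0$. In \eqref{factor} put $n=\dim V'$ and $m=\dim V''$. Note that $\dim G\le\min(m,n)^2-1$.

\case{$V''$ is not a Frobenius twist}
Then $p$ is special, and $V''$ has a nontrivial restricted tensor factor whose highest weight is supported on long simple roots. We verify the hypothesis of Lemma \ref{hartogs}.

A short root vector has rank at least 2 on $V'$. Indeed, some short $e_{-\alpha_i}$ is nonzero on the highest weight space, and some reflection fixing $\alpha_i$ moves that weight. Likewise a long root vector has rank $r\ge2$ on $V''$. So their ranks on $V$ are at least $2m$ and $rn$. This suffices for $G_2$, where $m,n\ge7$, and for $F_4$, where $m,n\ge26$.

For $C_\ell$ with $\ell\ge2$, we have $n\ge2\ell$, $m\ge2^\ell$ and $r\ge2^{\ell-1}$. So the ranks are at least $2^{\ell+1}\ge\ell(\ell+1)+2$. Also $\dim\Sigma\le\ell(\ell+1)$. To see this, note that a square-zero element lies in the nilradical of the stabilizer of a Lagrangian, and that a toral element is nonzero on at most $\ell(\ell+1)$ roots.

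For $B_\ell$ with $\ell\ge3$, we have $m\ge2\ell$ and $V'$ is the spin module. A short root vector has rank $2^{\ell-1}m$ on $V$. A long one has $2^{\ell-2}$ Jordan blocks of size 2 and $2^{\ell-1}$ of size 1 on $V'$, so its rank on $V$ is $2^{\ell-2}m+2^{\ell-1}r$. Both ranks are at least $2^{\ell-1}(\ell+2)\ge2\ell^2+2=|\Phi|+2$.

\smallskip
From now on $V''$ is a Frobenius twist. Let $G'\le\SL(V')$ be the image of the simply connected cover of $G$. Then $\g\subseteq\Lie(\Gm G')\ot1$. We call the last exception in Theorem \ref{generic}(2) the \emph{$A_3$ case}. Outside it, $\g_v=0$ for generic $v$.

\case{$\gh$ is stable under $G'\times\SL(V'')$}
Outside the $A_3$ case, Lemma \ref{tangent} gives stability under $\SL(V'')$, which centralizes $\g$. Stability under $G'$ follows. In the $A_3$ case, the divided powers $e_\alpha^{(j)}$ vanish on $\End(V')$ for $j\ge3$ and on $\End(V'')$ for $j=1,2$. So $\gh$ is stable under $G'$, and hence under $\SL(V'')$.

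\case{$\gh\subseteq\gl(V')\ot1$}
Suppose not. Choose a basis $u_1,\dots,u_m$ of $V''$, with matrix units $E_{ij}$. Then $M=\{A\mid A\ot E_{ij}\in\gh\}$ is a nonzero $G'$-module, the same for all $i\ne j$. For generic $v=\sum v_i\ot u_i$, the space $\gh v$ contains $\bigoplus_iMU_i\ot u_i$, where $U_i$ is spanned by the $v_j$ with $j\ne i$. If $n<m$, this gives $\dim G\ge mn$, which is false. So $n\ge m$. Since $\dim G<m^2$, we get $\dim MU\le m-1$ for generic, hence for all, subspaces $U\subset V'$ of dimension $m-1$.

The function $U\mapsto\dim MU-\dim U$ is submodular, so its minimizers are closed under sums and intersections. The largest minimizer is $G'$-stable, so the minimum is 0. Hence all $(m-1)$-dimensional subspaces are minimizers, and so are all lines. Thus $\dim Mw=1$ for all $w\ne0$. As $MV'=V'$ is not a line, $\dim M=1$, and $M$ consists of scalars by Schur's lemma.

Now $\gh\supseteq1\ot\mathfrak{sl}_m$, whose orbit through $v$ has dimension $m^2-1$. So $\dim G=m^2-1$ and $\g v\subseteq(1\ot\mathfrak{sl}_m)v$. Then $\g$ preserves the span of the $v_i$, whence $n=m$. This is row 6, a contradiction.

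\case{$\gh\subseteq\Lie(\Gm G')$}
By Lemma \ref{zero}, this will finish the proof.

In the $A_3$ case, $\g=\so(V',q)$ and $\dim\g v=14$, so $\dim\gh v/\g v\le1$. For $X\in\gh$, the restriction of the quadratic form $Xq$ to the span of the $v_i$ depends only on $Xv$ modulo $\g v$. Two independent quadratic forms stay independent on a generic 4-dimensional subspace. So the $G$-module $\gh q$ has dimension at most 1. Hence $\gh q\subseteq kq$, as required.

Otherwise, for $X\in\gh$ and generic $v_1,\dots,v_m$ there is an $a\in\g$ with $Xv_i=av_i$ for all $i$. If $m\ge n$, then $X=a$. So assume $m<n$. We first treat the following pairs $(G',V')$, where $\rho$ is a lower bound for the ranks of root vectors on $V'$:
\[
\begin{array}{c|ccccc}
&(A_2,7)&(B_5,32)&(D_\ell,L(\theta)),\,p=2&(C_4,26)&G_2,\,p=2\\\hline
\rho&4&8&4\ell-8&6&4\\
m\ge&3&10&2\ell-2&8&6
\end{array}
\]
(In the last column $n$ is 14 or 64.) In each case $\rho m\ge|\Phi|+2$, so Lemma \ref{hartogs} applies.

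For the other pairs, suppose $\gh\not\subseteq\Lie(\Gm G')$. Proposition \ref{key} applies to $\gh\subseteq\gl(V')$, with (a) supplied by Lemma \ref{tangent}. It gives $K$ and $\fj$. Let $0\ne f\in k[V']^{G'}$ be homogeneous and $X\in\gh$. Each $a\in\g$ scales $f$, so $Xf/f$ takes the same value at $v_1$ and $v_2$, and is therefore constant. As $\fj$ is generated by nilpotent elements, it kills $f$. So Proposition \ref{classify} applies to $(G',V')$, and we are in its case (1). Comparison with $\so_n$, $\mathfrak{sp}_n$ or $\mathfrak{sl}_n$ acting on $m$ independent vectors gives
\[\dim G\ge\dim\fj v\ge mn-\tbinom{m+1}2-1.\]
The right side increases with $m$ for $m<n$. The candidates for $(G',n)$ with $m<n$ are $(A_{d-1},\binom d2)$ with $d\ge5$ odd, $(D_5,16)$, $(A_2,7)$, $(A_5,20)$, $(B_3,8)$, $(B_4,16)$, $(B_5,32)$, $(C_3,13)$ and $(D_6,32)$. For these, $m$ is at least $d,10,3,6,6,8,10,6,12$ respectively, and the inequality fails each time.
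\end{proof}

\section{Graph automorphisms}

\begin{table}[ht]
\begin{tabular}{ccc}
$G$&$\la$&conditions\\\hline
$A_\ell$ ($\ell\ge2$), $D_\ell$ ($\ell$ odd), $E_6$&$\theta$&not in Table \ref{big}\\
$D_\ell$ ($\ell\ge3$)&$\omega_1$&none\\
$D_\ell$ ($\ell\ge3$)&$2\omega_1$&$p\ne2$\\
$A_5$&$\omega_3$&$p\ne2$\\
$A_7$&$\omega_4$&none
\end{tabular}
\medskip
\caption{Representations where an outer automorphism fixes all invariants}\label{two}
\end{table}

\begin{prop}\label{components}
Suppose $k[V]^G\ne k$ and $(G,V)$ is not in Table \ref{big}. Then $\Gm G$ has index $2$ in $\Gm\hat G$ if $(G,V)$ is in Table \ref{two}, and index $1$ otherwise.
\end{prop}

\begin{proof}
By Corollary \ref{indec}, Proposition \ref{dec} and Lemma \ref{zero}, $\Gm\hat G$ is smooth with identity component $\Gm G$. By Schur's lemma its component group $\Gamma$ embeds in the group of diagram automorphisms fixing $\la$. We may assume that the latter is nontrivial. By Rosenlicht's theorem, $\hat G(k)$ and $G$ have the same generic orbits.

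Suppose first that the generic stabilizer of $G(k)$ on $\mathbb P(V)$ is not central. By \cite[Tables 1.1--1.3]{GL}, either $(G,V)$ is in Table \ref{two}, or $V$ is the adjoint module for $D_\ell$ with $\ell$ even and $p\ne2$. For the entries of the table $|\Gamma|\le2$, and it suffices to exhibit an outer element.

For $\la=\theta$, the set $GV_0$ is dense, and the negative of the Chevalley involution fixes $V_0$ pointwise. It is outer when $-1\notin W$. For $D_\ell$ with $\ell$ even, an element of $\hat G(k)$ is $\pm\sigma$ with $\sigma$ an automorphism of $\g$. Modulo $G$ it fixes a generic element of $\Lie(T)$. So $\sigma$ acts on $\Phi$ as $\pm1\in W$ and is inner. (Compare \cite[\S2]{Sch}.)

For $(D_\ell,\omega_1)$ and $(A_5,\omega_3)$, the ring $k[V]^G$ has one generator, which the normalizer of $G$ scales. For $(D_\ell,2\omega_1)$, a generic symmetric matrix is orthogonally diagonalizable, and a reflection fixes all diagonal matrices.

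For $(A_7,\omega_4)$ we use the Hodge star $*$. Over $\mathbb C$, the stabilizer in $\mathfrak{sl}_8$ of the Cayley form lies in $\so_8$. So the 35-dimensional space of traceless symmetric matrices maps that form onto the anti-self-dual forms. Hence the translates of the self-dual forms are dense, and $*$ fixes all invariants over $\mathbb Z$. Every invariant $f$ over $\mathbb F_p$ has a power that lifts to $\mathbb Z$ \cite{FvdK}, so $*f=\pm f$. Applying this to $1+f$ as well gives $*f=f$.

\smallskip
In all other cases the stabilizer in $\Gm\hat G(k)/k^\times$ of a generic line is isomorphic to $\Gamma$. Suppose $\Gamma\ne1$. We use the standard dimension count, as in \cite[\S10]{GG}. There are finitely many classes of outer automorphisms of prime order $s\in\{2,3\}$. So some such $x$, lifted to $\GL(V)$, has an eigenspace $E$ with $GE$ dense, and $\operatorname{codim}E\le\dim x^G$. If $x$ normalizes $T$ and moves $N$ weights of $V$, then
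\begin{equation}\label{count}
(1-1/s)N\le\dim x^G.
\end{equation}
We show that this is impossible, using two remarks. First, $\la-\alpha_i$ is a weight if $p$ does not divide the coefficient of $\omega_i$ in $\la$. Second, let $\mu,\mu'$ be dominant and fixed by the diagram automorphism, with the support of $\mu'$ inside that of $\mu$. Then $W\mu$ maps equivariantly onto $W\mu'$, so it has at least as many moved weights.

\case{$E_6$, and $D_4$ with $s=3$}
The closure of $x^G$ contains an element normalizing $B$ and $T$. So \eqref{count} holds with $N$ counted for the diagram automorphism. As $\la\ne\omega_2$, one of $\la$ and $\la-\alpha_2$ is an invariant dominant weight of $V$ that is not a multiple of $\omega_2$. For $E_6$, the orbits of $\omega_1+\omega_6$, $\omega_3+\omega_5$ and $\omega_4$ have 246, 2064 and 624 moved weights. For $D_4$, the orbit of $\omega_1+\omega_3+\omega_4$ has at least 84. In both types $(1-1/s)N>\dim G$.

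\case{$D_\ell$ with $\ell\ge3$ and $s=2$}
We may take $x\in\mathrm O_{2\ell}$ to be a product of $j$ commuting reflections that change the signs of $j$ coordinates of the weights, where $j\le\ell$ is odd. Then $\dim x^G=j(2\ell-j)$. Let $N_2$ be the number of weights with at least two nonzero coordinates. By symmetry,
\[N\ge N_2\,\frac{j(2\ell-j-1)}{\ell(\ell-1)}\ge N_2\,\frac{j(2\ell-j)}{\ell^2},\]
and the second inequality is strict for $j<\ell$. So $N_2\le2\ell^2$, strictly if $\ell$ is even.

The last coordinate of $\la$ is 0. If $\la$ has $t\ge3$ nonzero coordinates, then $N_2\ge2^t\binom\ell t\ge2\ell^2$, with equality only for $\ell=4$. If $\la=(a,b,0,\dots)$ with $a>b>0$, or $\la=(a,0,\dots)$ with $a\ge3$, then $\la$ or $\la-\alpha_1$ gives $N_2\ge4\ell(\ell-1)$. If $\la=(a,a,0,\dots)$ with $a\ge2$, then $\la-\alpha_2$ gives $N_2\ge24\binom\ell3$. Each case is a contradiction, and the remaining $\la$ were treated above.

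\case{$A_{n-1}$ with $n=3$ or $n\ge5$}
Here $x$ comes from a bilinear form that has an orthonormal basis or is alternating. In the first case $x$ acts on weights as $-1$, and \eqref{count} reads $N\le n^2+n-2$. In the second, $n$ is even, $x$ acts as the diagram automorphism, and $N\le n^2-n-2$.

Suppose $\la=a\theta$ with $a\ge2$. The orbits of $\pm(\la-\alpha_1)$ contain at least $n(n-1)(n-2)$ weights, all moved. This is too many if $n\ge5$. For $n=3$, adding $W\la$ gives $N\ge12$.

Otherwise the support of $\la$ contains some $i$ with $2\le i\le n/2$. The orbit of $\omega_i+\omega_{n-i}$ has $\binom ni\binom{n-i}i$ elements. None is fixed in the first case, and $2^i\binom{n/2}i$ are fixed in the second. This is a contradiction unless $(n,i)$ is $(6,3)$ or $(8,4)$. So $n\in\{6,8\}$ and $\la=a\omega_{n/2}+b\theta$ with $a>0$. If $b>0$, then $W\la$ has 180 or 1120 elements, of which at most 24 or 64 are fixed, and again $N$ is too large. If $b=0$, then $a\ge2$, and the count with $i=n/2-1$ applies to $\la-\alpha_{n/2}$.
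\end{proof}

\section{Main theorem}\label{MT.sec}

Now $k$ is any field. Membership in a table refers to the pair $(G,V)$ over an algebraic closure $\bar k$. We write $\bar G$ for the image of $G$ in $\PGL(V)$.

\begin{thm}\label{MT}
Let $G\le\GL(V)$ be absolutely simple and absolutely irreducible, with $k[V]^G\ne k$. There is a homogeneous $f\in k[V]^G$ such that $S(f)$ is smooth and is contained in $S(f')$ for every homogeneous $f'\in k[V]^G$. Moreover:
\begin{enumerate}
\item If $(G,V)$ is in neither table, then $S(f)=\bar G$ and $O(f)=\mu_{\deg f}\,G$ as group schemes.
\item If $(G,V)$ is in Table \ref{two}, then $\bar G$ has index $2$ in $S(f)$.
\item If $(G,V)$ is in Table \ref{big}, then over $\bar k$ the identity component of $S(f)$ is the image of $H$, and the number of components is as listed.
\end{enumerate}
\end{thm}

\begin{proof}
The formation of $\hat G$ commutes with field extension, and its image $S$ in $\PGL(V)$ lies in every $S(f')$. We first check that $S$ is smooth and is the group described.

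Outside Table \ref{big}, this is Corollary \ref{indec}, Proposition \ref{dec}, Lemma \ref{zero} and Proposition \ref{components}. In rows 2--5 we apply the same results to $H$, which has the same invariants and is in neither table. In row 1, $S$ is the projective similitude group of a nondegenerate quadratic form. In row 6 the invariants are generated by the determinant \cite[\S11]{GG}, and $S=(\PGL_n\times\PGL_n)\rtimes\mathbb Z/2$ by \cite{Wa87}.

It remains to find $f$ over $k$ with $S(f)=S$. Factors of invariants are invariant, so $k[V]^G$ has homogeneous generators $P_1,\dots,P_s$ that are irreducible and pairwise non-proportional. Take a basis of the lattice $\{a\in\mathbb Z^s\mid\sum a_i\deg P_i=0\}$. For each basis vector $a$, form the homogeneous invariant
\[P_a=\prod_{a_i>0}P_i^{a_i}+\prod_{a_i<0}P_i^{-a_i}.\]
Let $Q_1,\dots,Q_t$ be the distinct irreducible factors of all the $P_i$ and $P_a$.

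Suppose that $R$ is a $k$-algebra and that $g\in\GL(V\ot R)$ scales each $Q_j$. Then $P_i\circ g=c_iP_i$ with $c_i\in R^\times$. Since $g$ also scales $P_a$, we have $\prod c_i^{a_i}=1$ for all $a$ in the lattice. So after a faithfully flat extension of $R$, there is a unit $z$ with $c_i=z^{\deg P_i}$ for all $i$. Then $z^{-1}g\in\hat G$. Hence $\bigcap_jS(Q_j)=S$.

Put $f=\prod Q_j^{m_j}$, where the $m_j$ are distinct positive integers that are nonzero in $k$. Over $\bar k$, a prime factor of $Q_j$ has multiplicity in $f$ equal to $m_j$ times a power of the characteristic exponent. This multiplicity determines $j$, so every element of $S(f)(\bar k)$ scales each $Q_j$. If $X\in\gl(V)$ and $Xf\in kf$, then $\sum m_jXQ_j/Q_j\in k$. So $Q_j$ divides $XQ_j$, and $XQ_j\in kQ_j$. Thus $S\le S(f)$ have the same $\bar k$-points and the same Lie algebra. As $S$ is smooth, they are equal.

In case (1) we now have $G\le O(f)\le\Gm G$ and $O(f)\cap\Gm=\mu_{\deg f}$, which gives $O(f)$.
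\end{proof}

One might hope to choose $f$ in case (1) so that $O(f)$ itself is smooth with identity component $G$. This is not always possible.

\begin{eg}\label{sharp}
Let $p=2$ and $V=\wedge^2k^4\ot(k^4)^{[2]}$, on which $G=\PGL_4$ acts faithfully. This pair is in neither table. The element $\operatorname{diag}(1,1,0,0)\in\mathfrak{sl}_4$ acts as the identity on a nondegenerate 4-dimensional subspace of $\wedge^2k^4$. Over $\bar k$ all such subspaces are conjugate, and the four components of a generic $v\in V$ span one. So $xv=v$ for some $x\in\g$. By Euler's identity every homogeneous invariant has even degree. Hence the stabilizer of any invariant, homogeneous or not, contains the connected non-smooth group $\mu_2\times G$.
\end{eg}

We have not determined all the pairs for which infinitesimal scalars are forced in this way.

\end{document}
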